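# Topologically monotone minimal sets for torus homeomorphisms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Parwani proved that a torus homeomorphism isotopic to the identity which has a periodic orbit has a topologically monotone one with the same rotation vector. He asked for an analogue for irrational rotation vectors. We prove that every totally irrational vector in the interior of the rotation set is realized by a topologically monotone minimal set. The main step produces three periodic orbits that can be straightened simultaneously and whose rotation vectors span a Farey triangle around the given vector.

## 1. Introduction

Let $f$ be a homeomorphism of $\mathbb T^2$ isotopic to the identity, $F$ a lift, and $\rho(F)$ its rotation set. Choose a continuous family $(F_t)_{t\in\mathbb R}$ of homeomorphisms of $\mathbb R^2$ commuting with $\mathbb Z^2$, with $F_0=\mathrm{id}$ and $F_{t+1}=F_tF$. The curves $t\mapsto(F_tx,t)$ project to the orbits of the suspension flow on $\mathbb T^3$. An orbit of least period $q$ with $F^qx=x+(p,r)$ becomes a closed orbit of homology *class* $(p,r,q)$. It is *topologically monotone* if the isotopy class of $f$ relative to it has finite order.

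**Known results.** Boyland [B1] proved the existence of monotone periodic orbits on the annulus. On the torus, Le Calvez [LC1] treated diffeomorphisms. Parwani [P] proved for all homeomorphisms that the rotation vector of any periodic orbit is also that of a monotone one. By Franks [Fr], this covers all rational points of $\operatorname{int}\rho(F)$.

For any $\alpha\in\operatorname{int}\rho(F)$, Misiurewicz and Ziemian [MZ] found a minimal set on which $F^nx-x-n\alpha$ is bounded. Jäger [J] showed that such a set is semiconjugate to the rotation when $\alpha$ is *totally irrational*, that is, when $1,\alpha_1,\alpha_2$ are rationally independent. These results do not control how the orbits are braided. Parwani ends his paper by asking for a monotonicity theorem for irrational vectors, and I know of no earlier answer.

**Definition.** A nonempty compact invariant set $K$, with preimage $\widetilde K\subset\mathbb R^2$, is *topologically monotone with rotation vector $\alpha$* if the following holds. For every $\varepsilon>0$ there is a continuous $1$-periodic family $(H_t)$ of homeomorphisms of $\mathbb R^2$ commuting with $\mathbb Z^2$ such that
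$$|H_t(F_tx)-H_0(x)-t\alpha|<\varepsilon\qquad\text{for all }x\in\widetilde K,\ t\in\mathbb R .$$

Thus one change of coordinates makes all the strands straight, up to $\varepsilon$, for all time. The definition does not depend on the choice of $(F_t)$. For a periodic orbit of primitive class it is equivalent to the usual one, since for small $\varepsilon$ linear interpolation finishes the straightening.

**Theorem A.** *Let $\alpha\in\operatorname{int}\rho(F)$ be totally irrational.*

1. *$f$ has a topologically monotone minimal set $K$ with rotation vector $\alpha$, and $f|_K$ is semiconjugate to the rotation by $\alpha$.*
2. *Every rational $\alpha'$ near $\alpha$ is the rotation vector of a monotone periodic orbit on which $|F^nx-x-n\alpha'|$ is bounded independently of $x$, $n$ and $\alpha'$. The set $K$ lies in a Hausdorff limit of these orbits.*

Call a link in $\mathbb T^3$ *straight* if it is isotopic to a disjoint union of closed geodesics. Put $\hat\alpha=(\alpha,1)$.

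**Theorem B.** *Let $\alpha\in\operatorname{int}\rho(F)$ be totally irrational. Then $f$ has three periodic orbits forming a straight link, whose classes are a basis of $\mathbb Z^3$ in which $\hat\alpha$ has positive coordinates.*

No smoothness, twist condition or area preservation is assumed. In contrast with the rational case, it is not enough that some orbit have rotation vector $\alpha$. Consider $(x,y)\mapsto(x+\alpha_1,y+\alpha_2+u(x))$, where $u$ has mean zero and is not a continuous coboundary. Every orbit has rotation vector $\alpha$, but by the Gottschalk–Hedlund theorem none has bounded deviation. We do not treat irrational vectors on rational lines, or the annulus.

Sections 2–5 prove Theorem B, and Sections 6–7 deduce Theorem A. Descending in the forcing order is the strategy of [B1, P]. Taking limits of monotone periodic orbits is Katok's approach to Aubry–Mather sets [K], and the shadowing estimate is Handel's [H]. The triples in Theorem B are analogous to the "simple pairs" in Dehn twist classes [PW, Pi].

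## 2. Conventions and quoted results

A *map* is a torus homeomorphism isotopic to the identity, together with a lift. We identify periodic orbits with closed orbits, and write $a,b,\dots$ for the classes of orbits $A,B,\dots$. The *cone* $\mathcal C(g)\subset\mathbb R^3$ of a map $g$ is spanned by $\rho(g)\times\{1\}$. A class is *realized* if it is the class of a closed orbit. A *face* always means a two-dimensional face.

**(F1)** Primitive classes in $\operatorname{int}\mathcal C(g)$ are realized [Fr].

**(F2)** An orientation-preserving plane homeomorphism with a non-fixed periodic point has a fixed point. If its fixed points are isolated, one has positive index (Brouwer; see [Fa]). In particular, a primitive class is realized if a multiple of it is.

**(F3)** A realized primitive class is realized by a straight orbit [P].

**(F4)** Let $L$ be a link of closed orbits with distinct primitive classes. By the Nielsen–Thurston classification, $g$ is isotopic rel $L$ either to a pseudo-Anosov (pA) map, with one-prong singularities allowed only on $L$, or to a map whose cone lies in a plane. Indeed, the hypothesis excludes reducing curves that bound discs (compare [LM]). In the first case we call $L$ a *pA link*, and its *entropy* is that of its pA map.

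**(F5)** *Persistence* [AF, Ha, B2, BH]. Let $g'$ be isotopic to $g$ rel $L$, and let $O\not\subset L$ be a closed orbit of $g$. Suppose that either

- $g$ is pA rel $L$; or
- $O$ has nonzero index, has a primitive class not parallel to those of $L$, and is the only closed orbit in its free homotopy class in $\mathbb T^3\setminus L$.

Then there is $k$, isotopic to the identity rel $L$, such that $kg'k^{-1}$ is isotopic to $g$ rel $L\cup O$. By induction, every link of orbits of a pA map $g$ occurs in $g'$, and $\mathcal C(g)\subset\mathcal C(g')$.

**(F6)** A pA link of orbits of a pA map $\varphi$ has entropy at most that of $\varphi$. The inequality is strict if the link omits a one-prong orbit of $\varphi$. Indeed, equality makes $\varphi$ extremal relative to the new link [Be]. By Teichmüller's uniqueness theorem, that link then contains all poles of the quadratic differential of $\varphi$.

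**(F7)** Two fibrations of a link exterior over the circle in the same cohomology class are isotopic [W, T].

**(F8)** A Markov partition [FLP] codes a pA map $\varphi$, finite-to-one, by paths in a finite graph. The cone $\mathcal C(\varphi)$ is spanned by the classes of the simple cycles. So it is rational polyhedral, and the primitive generators of its extremal rays are realized.

If a linear form $\omega$ is nonnegative on $\mathcal C(\varphi)$, the cycles with $\omega=0$ are exactly the cycles of a subgraph. This subgraph also carries all invariant measures of zero $\omega$-average. Each of its strongly connected components spans a rational cone, and contains a cycle on every rational ray of that cone. Hence the realized primitive classes in a face are those lying in a finite union of closed rational subcones.

**One-prong orbits.** In the natural conformal coordinates, the suspension of a pA map is generated by a Lipschitz vector field, smooth off the singular orbits. Near a one-prong orbit $A$ it is the quotient by $\pm1$ of a linear saddle $\dot w=\kappa\bar w$. In the transverse coordinate $\zeta=w^2$ it reads
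$$\dot\zeta=2\kappa|\zeta|. \tag{1}$$
So $A$ has index zero, one stable half-leaf and one unstable half-leaf.

An orbit homoclinic to $A$ has a class in $\mathbb Z^3/\mathbb Za$. It is automatically transverse, and any homoclinic excursion can be followed by any other. The usual horseshoe construction therefore *splices* any finite sequence of homoclinic orbits into a closed orbit other than $A$, whose class modulo $a$ is the sum of theirs.

## 3. Cones of pseudo-Anosov maps

In this section $\varphi$ is pA rel $L$, the classes of the components of $L$ are linearly independent, and $\mathcal C=\mathcal C(\varphi)$. Call a one-prong orbit *solitary* if its class is primitive and no other closed orbit has that class.

**Lemma 1.** *Let $A$ be solitary.*

1. *$A$ is straight, and is the only closed orbit with class on the ray of $a$.*
2. *$a\in\partial\mathcal C$.*
3. *If $a$ is in the relative interior of a face, that face contains unrealized primitive classes with directions arbitrarily close to that of $a$.*

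*Moreover, if all one-prong orbits of $\varphi$ are solitary, there are at least two of them.*

*Proof.* (1) Apply (F3), and apply (F2) to the lift of the iterate of $\varphi$ that fixes the lifts of $A$.

(2) The fixed points of this lift have index zero. They can be removed by an equivariant perturbation supported near $A$. If $a$ were interior, the perturbation could avoid orbits realizing the extremal rays, contradicting (F1).

(3) Otherwise, for each side of $a$ in the face, one of the components in (F8) has a cone that contains $a$ and extends to that side. This component contains a cycle coding $A$. Through a vertex of that cycle passes another cycle with class strictly on that side. Inserting the second cycle in the repetition of the first codes a homoclinic orbit. Splicing suitable multiples of the two homoclinic orbits gives a second closed orbit on the ray of $a$, contradicting (1).

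Finally, a pA map of the torus without one-prongs is Anosov, so it is not isotopic to the identity. If $A$ were the only one-prong orbit, $\varphi$ would be pA rel $A$, although $A$ is straight. ∎

**Lemma 2.** *Let $e$ be the sum of the classes of $L$. Then $e\in\operatorname{int}\mathcal C$. If $d$ is the primitive generator of an extremal ray, then $e-d\in\mathcal C$.*

*Proof.* Since the classes are independent, the meridians are torsion in the homology of the exterior $M$ of $L$. So $H^1(M;\mathbb Z)=H^1(\mathbb T^3;\mathbb Z)$. As $M$ is hyperbolic, its Thurston norm is a norm. The dual ball $B^*$ is a symmetric three-dimensional polytope with integral vertices [T].

By Fried's theorem ([Fri]; for manifolds with boundary, [La, Theorem A.7]), the fibered cone of $\varphi$ is dual to $\mathcal C$. A primitive class $\omega$ in its interior is represented by a cross-section, which is a torus with $\omega(e)$ punctures. Hence $e$ is a vertex of $B^*$, with tangent cone $-\mathcal C$.

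For any integral $\omega$, the Euler characteristic of a representing surface has the parity of its number of boundary curves. This is the parity of $\omega(e)$. So all vertices of $B^*$ are congruent to $e$ modulo $2$.

Thus $N=(e-B^*)/2$ is a lattice polytope. It has a vertex at $0$ with tangent cone $\mathcal C$, and is invariant under $w\mapsto e-w$. Therefore $e/2\in\operatorname{int}N$. Also $d$ lies on an edge of $N$, so $e-d\in N\subset\mathcal C$. ∎

**Lemma 3.** *Let $u$ be an unrealized primitive class in a face of $\mathcal C$, and let $D$ be a closed orbit with class $d$ in that face. Obtain $L'$ from $L$ by deleting the components whose classes lie in the face on the side of $u$ opposite to $d$. Then $d\in\mathcal C(g)$ for every $g$ isotopic to $\varphi$ rel $L'$.*

*Proof.* We may assume that $D\not\subset L$ and $L'\ne L$. Write $u=(p,r,q)$, and let $G$ be the lift of $\varphi^q$ followed by translation by $-(p,r)$. It has no fixed point. Choose integral coordinates in which $\rho(G)$ lies in the upper half-plane and the face corresponds to a horizontal segment.

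Let $\hat G$ be the induced map of the cylinder $(\mathbb R/\mathbb Z)\times\mathbb R$. Orbits with class in the face lift to periodic points of $\hat G$. By Lemma 2, some component of $L'$ is off the face, and its points travel from the lower end to the upper end. Fix a lift $\hat D$ of a point of $D$.

*Free curves.* By Le Calvez's theorem [LC2], the torus has a nonsingular oriented foliation whose lifted leaves are Brouwer lines of $G$. Moreover, each $x$ is joined to $Gx$ by a positively transverse path. In the cylinder, $\hat D$ and any deleted point therefore lie on transverse loops whose degrees have opposite signs.

No transverse loop has degree zero. So these two loops are disjoint and contain simple transverse loops of opposite degrees. By Poincaré–Bendixson there is an essential closed leaf between them. It meets no transverse loop, so it separates $\hat D$ from the deleted point. It is disjoint from its image, which must lie above it.

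We can thus choose closed leaves $\gamma^-$ below $\hat D$ and $\gamma^+$ above $\hat D$, bounding an open annulus $U$ with no deleted point. Perturb them off the lifts of $L$. Let $Y^-$ and $Y^+$ be the closed half-cylinders below and above $U$, so that $\hat G^{\pm1}Y^\pm\subset\operatorname{int}Y^\pm$. The annulus $U'$ between $\gamma^-$ and $\hat G\gamma^+$ also contains no deleted point, because deleted points are periodic.

*Two arcs.* The unstable branches of $\hat D$ miss $Y^-$. Each reaches $Y^+$, since it crosses the stable leaf of a point that travels upwards. The symmetric statement holds for stable branches. So there are an unstable arc $\sigma^u$ with ends on $\gamma^+$ and a stable arc $\sigma^s$ with ends on $\gamma^-$, with interiors in $U$, which cross at $\hat D$. Extend them, inside $Y^+$ and $Y^-$ respectively, to paths $\tau^u,\tau^s$ ending at points of $L'$.

Let $n>0$ be such that $\hat G^n$ fixes $\hat D$ and its branches. Then $\hat G^n\tau^u\cap\tau^s=\hat G^n\sigma^u\cap\sigma^s$. We claim that, in the universal cover of the cylinder punctured at $L'$, the lifts of $\hat G^n\tau^u$ and $\tau^s$ through a lift of $\hat D$ meet only there.

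Let $y$ be the projection of an intersection point. For $0\le j\le n$, let $u_j$ and $s_j$ be the corresponding unstable and stable arcs from $\hat G^{j-n}\hat D$ to $\hat G^{j-n}y$. They are homotopic in the complement of $L'$. The first misses $Y^-$ and the second misses $Y^+$. Hence no lift of $\gamma^\pm$ separates their lifted endpoints. So both are homotopic, in the complement of $L'$, to a path $p_j\subset U$.

The punctured annulus $U'$ is $\pi_1$-injective and contains no deleted point. So paths in $U'$ that are homotopic in the complement of $L'$ are homotopic in the complement of $L$. Apply this to the pairs $(u_0,p_0)$, $(\hat Gp_j,p_{j+1})$ and $(p_n,s_n)$. It follows that $u_n$ and $s_n$ are homotopic in the complement of $L$. Stable and unstable leaves form no bigons, so these arcs are trivial. This proves the claim.

The two lifted paths thus cross exactly once, and their endpoints are linked at infinity. This property survives isotopy rel $L'$. If $G'$ is the corresponding lift of $g^q$, then in the plane $G'^n\tau^u$ meets the translate of $\tau^s$ by $n$ times the $G$-rotation vector of $D$. Letting $n\to\infty$ gives $d\in\mathcal C(g)$. ∎

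**Lemma 4.** *Suppose that $L=B\cup C$, that each of $B,C$ is straight, and that $b,c\in\partial\mathcal C$. Let $(a,b,c)$ be a basis of $\mathbb Z^3$, with coordinates $(x,y,z)$. Then there is a class $d$ with $x(d)=1$ such that $d$ and $b+c-d$ are both realized.*

*Proof.* Since $b+c$ is interior, $\mathcal C\cap\{x=0\}=\operatorname{cone}(b,c)$. There is an extremal generator $(h,y_0,z_0)$ with $h\geq1$. By Lemma 2, $(-h,1-y_0,1-z_0)\in\mathcal C$. Put
$$d=(1,\lceil y_0/h\rceil,\lceil z_0/h\rceil).$$
Then $d\in\mathcal C$. Also $b+c-d\in\mathcal C$, because $1-\lceil m/h\rceil\ge(1-m)/h$ for every integer $m$.

It remains to show that every lattice point $u\in\mathcal C$ with $x(u)=\pm1$ is realized. If $u$ is not, it lies in the relative interior of a face.

Suppose the face contains $b$. Apply Lemma 3 to an orbit on its other extremal ray. Then $L'=C$, and we can take for $g$ a map whose cone is the ray of $c$. This is a contradiction. Likewise the face does not contain $c$.

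So in the basis $(u,b,c)$ the face has an equation $\lambda y+\mu z=0$ with $\lambda,\mu>0$. Its extremal generators $p_i=(h_i,y_i,z_i)$ have $h_i>0$, with $z_1\ge1$ and $z_2<0$. By Lemma 2, $h_2(b+c-p_1)+h_1p_2$ lies in $\mathcal C$. It has $x=0$ and $z<0$, a contradiction. ∎

## 4. Recognizing a straight triple

In this section $\varphi$ is pA rel $L=A\cup B\cup C$. We assume that the three orbits are solitary, that $(a,b,c)$ is a basis with coordinates $(x,y,z)$, and that $\mathcal C(\varphi)=\operatorname{cone}(a,b,c)$.

**Lemma 5.** *There is a fibration of $\mathbb T^3$ in the class $\omega=x+y$ which is transverse to $A\cup B$ and has $C$ in a fiber. The same holds after permuting the three orbits.*

*Proof.* Let $N$ be the solid torus $|\operatorname{Re}\zeta|,|\operatorname{Im}\zeta|\le\delta$ about $C$. Let $N_m\supset C_m$, $m\in\mathbb Z$, be the lifts of $N$ and $C$ to the infinite cyclic cover defined by $\omega$.

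For small $\delta$, *an orbit that leaves $N_0$ and later enters $N_m$ has $m\geq1$.* Indeed, by (1) it first moves a definite distance from $C$. Before and after this excursion, its Markov itinerary agrees for a long time with an itinerary of $C$. Continuing these two itineraries of $C$ forever gives a homoclinic orbit with $\omega=m$. Splicing gives a closed orbit other than $C$ with $\omega=m$. Then $m\ge1$ by Lemma 1(1).

By (F8) and Lemma 1(1), invariant measures carried by the complement of $\operatorname{int}N$ have positive $\omega$-average. By compactness, orbit segments of duration $T$ outside $N$ have $\omega$-displacement at least $\eta T-\mathrm{const}$, with $\eta>0$.

Inside $N$, replace the right side of (1) by a smooth positive function that agrees with it near $\partial N$. The new flow crosses $N$ in bounded time. By the two preceding paragraphs, all its orbit segments have $\omega$-displacement at least $\eta'T-\mathrm{const}$, with $\eta'>0$.

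A class that is positive on all asymptotic cycles is represented by a closed form positive on the flow (Schwartzman; see [S, Fri]). So there is a fibration $p$ in the class $\omega$ transverse to the new flow, and in particular to $A\cup B$.

Lift $p$ to a real function $\hat p$ on the cyclic cover. For $0\le s\le1$, slide each $w\in C_m$ along its new orbit to the level $(1-s)\hat p(w)+sm$. If an orbit meets $C_m$ and later $C_{m'}$, then $m'>m$. Hence no two points collide. The moving curve remains smooth and transverse to the new flow. We obtain an isotopy of $C$ into a fiber, in the complement of $A\cup B$. Pull $p$ back by an ambient extension of this isotopy. ∎

**Proposition 6.** *$L$ is straight.*

*Proof.* Use the fibration of class $x+z$ that has $B$ in a fiber. Trivialize it so that the section $C$ is a geodesic. Now $B$ is an essential simple curve in a once-punctured torus, so a further fiber-preserving isotopy fixing $C$ makes $B$ a geodesic. Thus $B\cup C$ is straight, and in these coordinates $x+z$ increases along $A$.

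Fix geodesic positions for $B$ and $C$, in tori $x=x_B$ and $x=x_C$. Let $\beta$ and $\gamma$ be the annuli obtained by removing $B$ and $C$ from these tori. The complement of $B\cup C$ has two JSJ pieces, each a product of a pair of pants and a circle. So $\beta$ and $\gamma$ are, up to isotopy, the unique essential annuli with both ends on $B$ and on $C$ respectively. In $\mathbb R^3$, the lifts of $\beta$ in a given plane are strips ordered by $z$. Those of $\gamma$ are ordered by $y$.

Consider the reduced sequence of strips crossed by a lift of $A$. It is a subsequence of the crossings of any homotopic curve. By the first paragraph, two consecutive crossings of the same $\beta$-plane occur in order of increasing $z$. By uniqueness of $\beta$, this statement does not depend on how $B\cup C$ was straightened. Symmetrically, two consecutive crossings of the same $\gamma$-plane occur in order of increasing $y$.

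By Lemma 5 for $A$ and (F7), we may assume that $A$ is a simple curve in the linear torus $\Sigma=\{y+z=0\}$. This torus is punctured once by $B$ and once by $C$. Draw it with $x$ upwards and $z$ to the right, so that $\beta$ and $\gamma$ are horizontal. Put $A$ in minimal position with respect to them.

Each arc of $A\setminus(\beta\cup\gamma)$ either joins $\beta$ to $\gamma$, or turns over or under a puncture. Let $o_B,u_B,o_C,u_C$ count the turns over and under each puncture. We have shown that turns at $B$ go to the right and turns at $C$ go to the left.

There are as many turns over as under, and an essential simple curve has turning number zero. Hence
$$o_B+o_C=u_B+u_C,\qquad o_B+u_C=u_B+o_C .$$
So $o_B=u_B$ and $o_C=u_C$. If both kinds of turn occurred at one puncture, the two innermost turns would close up to a loop around it. Hence there are no turns.

Thus $A$ crosses $\beta$ and $\gamma$ once each. It is isotopic to a graph $x\mapsto(x,y(x),z(x))$ with $y(x),z(x)$ periodic. The shear $(x,y,z)\mapsto(x,y-y(x),z-z(x))$ makes $A$ a geodesic and keeps $B$ and $C$ geodesics. ∎

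## 5. Proof of Theorem B

Call a basis $(a,b,c)$ of $\mathbb Z^3$ *admissible* if
$$\hat\alpha=\mu_aa+\mu_bb+\mu_cc\qquad\text{with }\mu_a,\mu_b,\mu_c>0.$$
Its *weight* is $\mu_a+\mu_b+\mu_c$. The three coefficients are rationally independent. A triple of orbits is admissible if its classes are. By (F4) it is then a pA link.

**Proposition 7.** *Let $L=A\cup B\cup C$ be admissible, with pA map $\varphi$. Suppose that no admissible triple of $\varphi$ has larger weight, and that none of the same weight omits a one-prong orbit of $\varphi$. Then $L$ is straight.*

*Proof.* By hypothesis all one-prong orbits are solitary. By Lemma 1 there are at least two. We use three changes of basis, and their permutations. Each preserves admissibility.

- **(M1)** Replace $a$ by $a-mb-nc$, where $m,n\ge0$ are not both zero. The weight increases.
- **(M2)** For $k\geq2$, replace whichever of $a,b$ has the smaller coefficient by $a+b-kc$. The weight increases by $(k-1)\min(\mu_a,\mu_b)$.
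- **(M3)** Do the same with $k=1$. The weight is unchanged.

*Step 1: two one-prong orbits never form a pA link.* Suppose $B\cup C$ is such a pair. By Lemma 1 and (F5), Lemma 4 applies to its pA map. So $\varphi$ realizes classes
$$d=(1,y,z),\qquad d'=(-1,1-y,1-z).$$
Also $b+c$ is interior to $\mathcal C=\mathcal C(\varphi)$, so $\mathcal C\cap\{x=0\}=\operatorname{cone}(b,c)$. This set contains $a+d'\ne0$. Hence $y,z\le1$, and they are not both $1$.

If $y,z\le0$, then $d=a$ by (M1). Now (M3) with $d'=b+c-a$ omits $B$ or $C$, contrary to the hypothesis.

Otherwise, by symmetry, $d=a+b-kc$ with $k\ge0$. If $k=0$, then $d'=c-a$ contradicts (M1). If $k\ge2$, then $d$ contradicts (M2). If $k=1$, then (M3) either omits $B$ or gives the basis $(d,b,c)$. In the latter case a second move (M3), with $d'=b+c-d$, omits $B$ or $C$. This proves Step 1.

The map $\varphi$ is pA relative to the union of its one-prong orbits. So all three of $A,B,C$ are one-prong orbits, and no two of them form a pA link.

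*Step 2: $\mathcal C=\operatorname{cone}(a,b,c)$.* Since $a\in\partial\mathcal C$, some nonzero form $\lambda y+\mu z$ with $\lambda,\mu\ge0$ is nonnegative on $\mathcal C$. The analogous statements hold at $b$ and $c$. So a vector of $\mathcal C$ has at most one negative coordinate.

Suppose that an extremal generator $d=(x,y,z)$ has a negative coordinate. Permute the basis so that $x\ge y\ge0>z$. Lemma 2 gives $(1-x,1-y,1-z)\in\mathcal C$, so $y\le1$. The case $x=y=1$ is excluded by (M2) and (M3).

In the remaining cases, one of $d$ and $a+b+c-d$ has second coordinate zero and has a negative coordinate. The supporting forms then show that $\mathcal C\cap\{y=0\}$ is a face strictly larger than $\operatorname{cone}(a,c)$. Say it extends beyond $a$, to an extremal class $d_1$.

By Lemma 1(3), there is an unrealized primitive class between $d_1$ and $c$. By Lemma 3, $d_1$ belongs to the cone of every map isotopic to $\varphi$ rel $A\cup B$. But $A\cup B$ is not pA, so by (F4) one such cone lies in the span of $a,b$. This is a contradiction.

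Proposition 6 now applies. ∎

Every rational cone has a subdivision into unimodular cones. So by (F1), $f$ has an admissible triple. Let $\varphi_0$ be its pA map, with cone $\mathcal C_0$. Let $W$ be the supremum of the weights of admissible triples of $\varphi_0$. Periods are at least $1$ and the time coordinate of $\hat\alpha$ is $1$, so $W\le1$.

**Lemma 8.** *The supremum $W$ is attained. Any infinite sequence of distinct realized admissible bases of weight $W$ has a subsequence of the form $(a,b_n,c_n)$ with the following properties.*

- *The vector $w=\hat\alpha-Wa$ lies in a relatively open convex subcone $J$ of a face of $\mathcal C_0$, and $J$ contains no realized class.*
- *The class $a$ is not in that face.*
- *The vectors $b_n-a$ and $c_n-a$ lie in $J$, and their directions converge to that of $w$.*

*Proof.* Consider distinct realized admissible bases with weights tending to $W$. If there is no such sequence, there is nothing to prove. In each basis some coefficient is bounded below, so the corresponding period is bounded. Passing to a subsequence, write the bases as $(a,b_n,c_n)$.

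If $b_n$ were constant along a subsequence, then $\mu_c=|\det(a,b_n,\hat\alpha)|$ would be constant and $c_n$ would be bounded. So both $b_n$ and $c_n$ tend to infinity. Therefore $\mu_b,\mu_c\to0$ and $\mu_a\to W$, and $w\in\mathcal C_0$. By total irrationality, $w$ lies on no rational line.

Let $\omega$ be a linear form with $\omega(w)=0<\omega(a)$. Any admissible basis $(a,b,c)$ has weight
$$W+\mu_b\Bigl(1-\frac{\omega(b)}{\omega(a)}\Bigr)+\mu_c\Bigl(1-\frac{\omega(c)}{\omega(a)}\Bigr). \tag{2}$$
Take consecutive continued fraction convergents, of high order, of the ray of $\hat\alpha$ in the lattice $\mathbb Z^3/\mathbb Za$. Any lifts $b,c$ with $\omega$-values in $[0,\omega(a)]$ have directions close to that of $w$, and $(a,b,c)$ is admissible.

If $w$ were interior to $\mathcal C_0$, lifts with values in $[0,\omega(a))$ would be realized and would have weight greater than $W$. So $w$ is in the relative interior of a face. Take $\omega\ge0$ to be the primitive integral form defining this face. Then $\omega(a)>0$, since $\omega(\hat\alpha)\ne0$.

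Lifts with values in $[1,\omega(a)]$ are interior, hence realized. By (2), both values equal $\omega(a)$. So $W$ is attained, and $\omega(a)=1$ because $\omega$ is primitive.

If $w$ belonged to one of the subcones of (F8), it would be in its relative interior. Lifts with $\omega=0$ would then be realized, contradicting (2). This gives $J$.

Finally, if $(a,b_n,c_n)$ has weight $W=\omega(\hat\alpha)$, total irrationality gives $\omega(b_n)=\omega(c_n)=1$. Also $\det(a,b_n,\hat\alpha)\to0$. So $b_n$ stays within bounded distance of the ray of $w$, and the same holds for $c_n$. The last assertion follows. ∎

*Proof of Theorem B.* Choose a basis of weight $W$ realized by $\varphi_0$. Among the finitely many triples of $\varphi_0$ with these classes, let $L_1$ have least entropy. Let $\varphi_1$ be its pA map.

Suppose $L_n$ is not straight. By Proposition 7 and (F6), $\varphi_n$ has a triple of weight $W$ and smaller entropy. Let $L_{n+1}$ have least entropy among the triples of $\varphi_n$ with those classes, and let $\varphi_{n+1}$ be its pA map. By (F5) each $L_n$ occurs in $f$ and in all earlier $\varphi_m$. It suffices to show that the process stops.

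Suppose it does not. By minimality and (F6), the bases of the $L_n$ are distinct, and all one-prong orbits of $\varphi_n$ are solitary. By Lemma 1, at least two classes of $L_n$ lie on $\partial\mathcal C(\varphi_n)$.

Pass to a subsequence as in Lemma 8. Each $\mathcal C(\varphi_n)$ contains all later bases, hence contains $w$. Its extremal generators are realized by $\varphi_0$, so they lie outside $J$. Therefore $J\subset\mathcal C(\varphi_n)$. But then $b_n,c_n\in a+J$ are both interior to $\mathcal C(\varphi_n)$, a contradiction. ∎

## 6. A model flow

Let $L=A\cup B\cup C$ be given by Theorem B, labelled so that $\mu_c$ is the smallest coefficient. Use the coordinates $(x,y,z)$ of the basis $(a,b,c)$. Time $t$ is a linear form with positive coefficients. By (F7), after a change of coordinates preserving $t$ we may assume
$$A=\{y=\tfrac12,\ z=\tfrac14\},\qquad B=\{x=\tfrac12,\ z=\tfrac34\},\qquad C=\{x=y=0\}.$$
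Such a change does not affect Theorem A. The ratios $\mu_a/\mu_c$ and $\mu_b/\mu_c$ are irrational, and lie in $(1,M)$ for some integer $M$.

Choose three smooth functions.

- $m\ge0$ is $1$-periodic, vanishes at $0$, and is strictly increasing on $[0,\frac12]$. It maps $I=[\frac18,\frac14]$ affinely onto $[\frac12,M+\frac12]$, with slope $8M$.
- $\chi\geq0$ is supported in $(0,\frac12)$, has integral $1$, and satisfies $\chi(\frac14)>0$.
- $\nu:\mathbb T^2\to[0,1]$ vanishes exactly at $(\frac12,\frac14)$, and equals $1$ outside a small neighborhood of that point.

The *model vector field* is
$$\bigl(m(y)\chi(z),\,0,\,\nu(y,z)\bigr)\quad\text{for }0\le z\le\tfrac12,$$
$$\bigl(0,\,m(x)\chi(z-\tfrac12),\,\nu(x,z-\tfrac12)\bigr)\quad\text{for }\tfrac12\le z\le1 .$$
Its components are nonnegative and never all zero, and $A,B,C$ are orbits. Rescale it so that $\dot t=1$. Its return map $\psi$ to $\{t=0\}$ is isotopic to $f$ rel $L$.

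From now on $v$ denotes a primitive class proportional to $(v_1,v_2,1)$, with $v_1,v_2\in(1,M)$.

**Lemma 9.** *The model has a hyperbolic closed orbit $O_v^\psi$ of class $v$ with the following properties.*

1. *It is the only closed orbit in its free homotopy class in $\mathbb T^3\setminus L$.*
2. *It is isotopic to a geodesic $\bar O_v$ in the complement of $A\cup B$. The isotopy preserves $z$ and moves points by an amount bounded independently of $v$.*

*Proof.* Fix a coset $\Theta$ of $\mathbb Z^2+\mathbb Z(v_1,v_2)$ whose points have irrational coordinates. For $\theta\in\Theta$ put
$$X_j=\lfloor\theta_1+jv_1\rfloor,\qquad Y_j=\lfloor\theta_2+jv_2\rfloor .$$
We seek an orbit passing at height $z=j$ through $(x_j,y_j)=(X_j+\xi_j,Y_j+\eta_j)$, with $\xi_j,\eta_j\in I$. The equations are
$$m(\eta_j)=X_{j+1}-X_j+\xi_{j+1}-\xi_j,\qquad m(\xi_{j+1})=Y_{j+1}-Y_j+\eta_{j+1}-\eta_j .$$
The increments of $X_j$ and $Y_j$ lie in $[1,M]$. Inverting $m|_I$ turns the equations into a fixed point problem for a contraction of $(I^2)^{\mathbb Z}$, so they have a unique solution.

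As $\theta$ ranges over $\Theta$, these solutions are the lifts of one closed orbit of class $v$. It is hyperbolic, since each passage from $z=j$ to $z=j+1$ has derivative $\left(\begin{smallmatrix}1&8M\\8M&1+64M^2\end{smallmatrix}\right)$.

(1) A freely homotopic closed orbit has a lift passing on the same side of every lifted component of $L$. Let $(x_j',y_j')$ be its position at $z=j$. The lifts of $A$ and $B$ give $|x'_j-X_j|<\frac12$ and $|y'_j-Y_j|<\frac12$.

Suppose $y_j'\le Y_j$. The lift of $C$ at $(X_j+1,Y_j)$ forces $x'_{j+1}<X_j+1$. So $X_{j+1}=X_j+1$ and $x'_{j+1}<X_{j+1}$. Similarly, if $x'_{j+1}\le X_{j+1}$, the lift of $C$ at $(X_{j+1},Y_j+1)$ forces $y'_{j+1}<Y_{j+1}$. Either inequality therefore propagates and gives $v_1=1$, which is false.

So $x_j'-X_j$ and $y_j'-Y_j$ lie in $(0,\frac12)$. The increments of $x'_j$ and $y'_j$ then lie in $m(I)$, which forces these fractional parts into $I$. Uniqueness of the solution proves (1).

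(2) At each height $z$, interpolate linearly between the orbit indexed by $\theta$ and the line
$$\ell_\theta:\qquad x=\theta_1+v_1(z+\tfrac14)-\tfrac12,\qquad y=\theta_2+v_2(z-\tfrac14)-\tfrac12 .$$
At $z=j+\frac14$ both have $|y-Y_j|<\frac12$, so the interpolation misses $A$. It misses $B$ for the same reason.

It remains to exclude collisions between two lifts. Write $\Delta$ for differences. We have $\Delta\theta\ne0$, and we may assume $\Delta\theta_1\ge0$. Then $\Delta X_j\ge0$ for all $j$.

Suppose $\Delta\theta_2\ge0$, so that $\Delta Y_j\geq0$. A collision requires $\Delta x\le0$ and $\Delta y\le0$ for the two orbits at some height. In a layer where $y$ is constant, $\Delta y\le0$ forces $\Delta Y_j=0$. Then $\Delta m(y)\le0$, so $\Delta x$ does not increase. The symmetric statement holds in the other layers. The inequalities therefore persist, and $\Delta X_j=\Delta Y_j=0$ for all large $j$. Averaging over a period gives $\Delta\theta=0$, a contradiction.

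If $\Delta\theta_2\le0$, a collision requires $\Delta x\le0\le\Delta y$. By the same argument these inequalities persist as $z$ decreases, with the same contradiction. ∎

## 7. Proof of Theorem A

Let $\varphi$ be the pA map of $L$, and let $P=L\cap\{t=0\}$. Apply (F5) twice. From $O_v^\psi$ we obtain orbits $O^\varphi_v$ of $\varphi$ and $O^f_v$ of $f$, isotopic to it in $\mathbb T^3\setminus L$. We also obtain $k_v$, isotopic to the identity rel $P$, such that $k_vfk_v^{-1}$ is isotopic to $\varphi$ rel $P\cup O_v^\varphi$. By Lemma 9, $O_v^f$ is monotone. We now control its straightening uniformly in $v$.

### 7.1 Shadowing

Let $\widetilde S$ be the universal cover of the orbifold $\mathbb T^2$ with cone points of order $2$ at $P$. The flat metric of $\varphi$ lifts to a CAT(0) metric $d$ on $\widetilde S$. The transverse measures give pseudometrics $d_u,d_s\le d$, with $d\le d_u+d_s$. Their balls are convex. A lift $\tilde\varphi$ multiplies them by $\lambda$ and $\lambda^{-1}$ respectively, where $\lambda>1$.

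For $g=f$ or $\psi$, the corresponding lift $\tilde g$ is at bounded distance from $\tilde\varphi$. Summing a geometric series as in [H] gives a constant $C_0$ with
$$\bigl|d_u(\tilde g^nx,\tilde\varphi^ny)-\lambda^nd_u(x,y)\bigr|\le C_0\lambda^n\qquad(n\ge0). \tag{3}$$
The same holds for $d_s$ and negative iterates. So a $\tilde g$-orbit at bounded distance from a $\tilde\varphi$-orbit is within $2C_0$ of it, and that $\tilde\varphi$-orbit is unique.

Consequently, corresponding lifts of $O_v^f$, $O_v^\varphi$, $O_v^\psi$ and $\bar O_v$ to $\mathbb R^3$ are uniformly close. This proves the estimate in Theorem A(2).

We use a standard fact about a complete CAT(0) flat surface with a discrete set of marked points. Each nontrivial free homotopy class of loops in the complement has a unique *shortest representative*. It is a polygon or a point, and is a limit of loops in the class. It lies in every closed convex set that contains a loop of the class.

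### 7.2 Small loops stay small

**Lemma 10.** *There is $C_1$, independent of $v$, with the following property. Let $\gamma\subset\widetilde S$ be a loop missing the lifts of $P\cup O_v^f$. Suppose that $\tilde f^{\pm N}\gamma$ lies within $2C_0+2$ of $\tilde\varphi^{\pm N}w$ for some point $w$. Then $\tilde k_v\gamma$ is homotopic, in the complement of the lifts of $P\cup O_v^\varphi$, into the ball of radius $C_1\lambda^{-N}$ about $w$.*

*Proof.* We may assume that the loop is homotopically nontrivial. By (3), for $n\ge N$ the loop $\tilde f^n\gamma$ is within $d_u$-distance $(3C_0+2)\lambda^{n-N}$ of $\tilde\varphi^nw$. The map $\tilde k_v$ moves points by at most some constant $D_v$. Also $\tilde\varphi^n\tilde k_v\gamma$ is homotopic to $\tilde k_v\tilde f^n\gamma$. So $\tilde k_v\gamma$ is homotopic into the convex set
$$d_u(\cdot,w)\le(3C_0+2)\lambda^{-N}+D_v\lambda^{-n}.$$
Its shortest representative lies in all these sets. Let $n\to\infty$, and argue in the same way for $d_s$. ∎

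By Lemma 9 there is a homeomorphism $Q_v$ of $\mathbb T^3$, isotopic to the identity rel $A\cup B$, taking $O_v^\varphi$ to $\bar O_v$. By (F7) it is isotopic, through homeomorphisms taking $O_v^\varphi$ to $\bar O_v$, to one that preserves $t$. Let $q_v$ be the restriction of the latter to $\{t=0\}$.

**Lemma 11.** *For every $\varepsilon>0$ there is $r>0$ such that the following holds whenever the direction of $v$ is close enough to that of $\hat\alpha$. Let $\gamma\subset\widetilde S$ be a loop missing the lifts of $P\cup O_v^\varphi$, within distance $r$ of a lifted point of $O_v^\varphi$. Project it to $\mathbb R^2$ and apply $q_v$. The resulting loop is homotopic, in the complement of the lifts of $\bar O_v$, into a set of diameter less than $\varepsilon$.*

*Proof.* Work in the universal cover $E$ of the orbifold $\mathbb T^3$ with $A$ as singular locus of order $2$. It is a quotient of $\widetilde S\times\mathbb R$. Call the components of the preimage of the torus $\{z=0\}$ *walls*. They separate $E$ and have a dual tree.

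Model orbits cross walls only upwards. By (F5), (3) and density of periodic orbits, every orbit segment of $\varphi$ is uniformly close to a model orbit. Hence there is $C_2$ such that a $\varphi$-orbit which is above a wall, at tree distance greater than $C_2$, stays above it forever. The symmetric statement holds in negative time.

Let $o$ be the lift of $O_v^\varphi$ near $\gamma$. The line $Q_vo$ projects to some $\ell_\theta$. It crosses the same walls $W_j\subset\{z=j\}$ as the corresponding model orbit. After a deck translation, that model orbit has $0\le z<1$ at time $0$. Let $\gamma^t$ be the image of $\gamma$ under the flow of $\varphi$.

Fix $N$. There is $T$, independent of $v$, such that the unit ball about $o(T)$ is above $W_N$ at tree distance greater than $C_2$, and likewise the unit ball about $o(-T)$ is below $W_{-N}$. By uniform continuity, $\gamma^{\pm T}$ lie in these balls when $r$ is small. Therefore
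$$\gamma^t\text{ is above }W_N\text{ for }t\ge T,\qquad\gamma^t\text{ is below }W_{-N}\text{ for }t\le-T. \tag{4}$$

The linear torus through $\bar O_v$ parallel to $A$ is disjoint from $A$. It lifts to disjoint planes in $E$, on each of which $\theta_2$ is constant. The lifts of $\bar O_v$ cut these planes into strips. Homotope $Q_v\gamma$, in the complement of those lifts, so that its cyclic sequence of strips is reduced. Every homotopic loop then meets each strip in that sequence.

Take such a strip. Let $Q_vo'$ be one of its boundary lines, projecting to $\ell_{\theta'}$. Each $Q_v\gamma^t$ meets the strip. So $\gamma^t$ has a point within bounded distance of $o'(t)$, where the bound may depend on $v$ but not on $t$. The line $Q_vo'$ tends to infinity in the tree in both directions. By (4), it must cross $W_{-N},\dots,W_N$.

Two consecutive walls determine the gap between lifts of $A$ through which a line passes. Indeed, after dropping $x$, the region between them covers an annulus with one cone point. Its group is $\langle g,h\mid h^2\rangle$, with boundary groups $\langle g\rangle$ and $\langle gh\rangle$. Different gaps lead to the distinct cosets $g^n\langle gh\rangle$. Hence
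$$\lfloor\theta_2+jv_2\rfloor=\lfloor\theta_2'+jv_2\rfloor\qquad(-N\le j<N).$$

Given $\delta>0$, choose $N$ so that the numbers $jv_2$, $|j|<N$, meet every interval of length $\delta$ modulo $1$, for all $v_2$ near the irrational number $\mu_b/\mu_c$. Then $|\theta'_2-\theta_2|\le\delta$. The values of $\theta_2$ on adjacent planes also differ by at most $\delta$. So in $\mathbb R^3$ the loop $Q_v\gamma$ is homotopic into a slab in which $\theta_2$ varies by at most $4\delta$.

The same argument with $B$ gives a slab for $\theta_1$. Project along $v$ to the plane $t=0$. There the loop is either null-homotopic, or its shortest representative lies in both of two transverse strips of width $O(\delta)$. Taking $\delta$ small proves the lemma. ∎

### 7.3 The limit set

Choose classes $v^{(n)}$ whose directions tend to that of $\hat\alpha$. Write $O_n=O^f_{v^{(n)}}$, with rotation vector $\alpha_n\to\alpha$, and put $h_n=q_{v^{(n)}}k_{v^{(n)}}$. Then $h_nfh_n^{-1}$ is isotopic rel $h_nO_n$ to the translation $R_{\alpha_n}$. By §7.1, the lift of $h_n$ to $\mathbb R^2$ moves the points over $O_n$ by a uniformly bounded amount.

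Passing to a subsequence, $O_n$ converges to a compact invariant set $K$ in the Hausdorff metric. All its orbits have rotation vector $\alpha$, so $K$ misses $P$.

By §7.1, each orbit over $K$ in $\widetilde S$ is within $2C_0$ of a unique $\tilde\varphi$-orbit. This defines an equivariant map $\tilde\pi$, which is continuous by uniqueness. It descends to a map $\pi$ from $K$ onto a compact $\varphi$-invariant set $\Lambda$. Every point of $\Lambda$ is a limit of points of $O^\varphi_{v^{(n)}}$, and $\Lambda$ also misses $P$.

The set $\Lambda$ is totally disconnected. Otherwise the iterates of a nontrivial continuum in $\Lambda$ would accumulate on a stable or unstable arc, whose iterates are dense in $\mathbb T^2$.

**Claim.** *For every $\varepsilon>0$ there are finitely many disjoint closed discs $D_i$, each meeting $K$, whose interiors cover $K$ and which have the following property. For all large $n$, the map $h_n$ can be isotoped rel $O_n$ so that the lifts to $\mathbb R^2$ of all the $h_nD_i$ have diameter less than $\varepsilon$.*

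Take $r$ from Lemma 11, and $N$ with $C_1\lambda^{-N}<r/2$. Partition $\Lambda$ into small clopen sets. Each has a lift $\widetilde\Lambda_i$, disjoint from its deck translates, whose images under $\tilde\varphi^{\pm N}$ have diameter less than $1$. The compact sets $\tilde\pi^{-1}\widetilde\Lambda_i$ project homeomorphically onto the pieces of a clopen partition of $K$.

Enclose these pieces in thin disjoint compact surfaces that lift homeomorphically to $\widetilde S$. Their lifted boundary curves satisfy the hypothesis of Lemma 10, with $w\in\widetilde\Lambda_i$. The components of these surfaces are inessential in $\mathbb T^2$. Discard those missing $K$, fill in the holes, and keep the maximal discs. These are the $D_i$.

For large $n$, the orbit $O_n$ lies in their interiors and meets each of them. By Lemmas 10 and 11, the shortest representative of each $h_n\partial D_i$ rel $h_nO_n$ has diameter less than $\varepsilon$. Disjoint simple closed curves can be simultaneously isotoped arbitrarily close to their shortest representatives. This proves the Claim.

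From now on we work with lifts to $\mathbb R^2$. Pass to a subsequence along which the graphs of $h_n|_{\widetilde O_n}$ converge. By the Claim, the limit is the graph of a continuous $\mathbb Z^2$-equivariant map $s:\widetilde K\to\mathbb R^2$, and
$$s\circ F=s+\alpha .$$

### 7.4 Straightening the limit set

Fix a small $\varepsilon>0$ and discs $D_i$ as in the Claim. Take a thinner neighborhood of $K$ and fill in its holes. This gives disjoint discs $D'_j$, each meeting $K$, whose interiors cover $K$, such that each $D'_j$ and each $fD_j'$ lies in some $D_i$.

Take $n$ large, and let $h=h_n$ be adjusted as in the Claim. Then $O_n$ lies in the interiors of the $D_j'$ and meets each of them. Also $|\alpha_n-\alpha|<\varepsilon$, and $|h-s|\le2\varepsilon$ on $\widetilde K$.

The map $u=R_{\alpha_n}^{-1}hfh^{-1}$ is isotopic to the identity rel $hO_n$. The discs $E_j=hD_j'$ and $uE_j$ have diameter less than $\varepsilon$ and contain the same marked points. We choose an isotopy $u_t$ from the identity to $u$, rel $hO_n$, such that $u_tE_j$ stays within $3\varepsilon$ of $E_j$.

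To do so, put the two systems of boundary curves in general position and remove innermost bigons. Each move replaces an arc of the $j$-th curve by an arc next to some $\partial(uE_i)$ that met the original $\partial E_j$. So the $j$-th disc stays in the required neighborhood. When no intersections remain, push each curve across an annulus onto $\partial(uE_j)$. What is left is a homeomorphism that preserves each disc and is isotopic to the identity rel the marked points. It is isotopic to the identity through such homeomorphisms, by the standard isotopy theory of curve systems [E].

Define
$$H_t=R_{t\alpha_n}\,u_t\,h\,F_t^{-1}\qquad(0\le t\le1).$$
Then $H_0=H_1=h$, so the family extends periodically. For $x\in\widetilde K$, $j\in\mathbb Z$ and $0\le t\le1$,
$$H_{j+t}(F_{j+t}x)=u_t(hF^jx)+t\alpha_n=s(F^jx)+t\alpha+O(\varepsilon)=H_0(x)+(j+t)\alpha+O(\varepsilon),$$
with an absolute implied constant. Hence $K$ is topologically monotone with rotation vector $\alpha$.

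Any minimal subset of $K$ is also topologically monotone. Since the rotation by $\alpha$ is minimal, $s$ induces a semiconjugacy from that subset onto it. This completes the proof of Theorem A. ∎
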